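\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{proof}{\par\noindent{\it Proof:}\hspace{7pt}}{\hfill$\blacksquare$\par\vspace{10pt}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\step}[1]{\medskip\noindent\underline{(#1):}}

\begin{document}

\title{Sharp Universal Bounds for Large Determinants and Pfaffians of Non--Hermitian Fermionic Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru and de Siqueira Pedra proved that the fermionic covariances of self--adjoint one--particle Hamiltonians $H$ have universal determinant bound $1$. We solve the same problem for $H+iV(t)$, where $H$ is \emph{any} self--adjoint operator and $V(t)$ is bounded, self--adjoint and need not commute with $H$. At inverse temperature $\beta$, let $\Theta=\int_0^{\beta/2}\max\{\|V(t)\|,\|V(t+\beta/2)\|\}\,\mathrm{d}t$. For every $\Theta<\pi/2$ the universal determinant bound is \emph{exactly} $(\cos\Theta)^{-1/2}$, while at $\Theta=\pi/2$ the covariance may cease to exist. The same number is the universal Pfaffian bound, and there it is attained with time--independent $V$. For self--adjoint lattice Hamiltonians, the bound $1$ thereby improves to one that decays in the optimal matching distance. The proof uses a complex interpolation in which opposite points of the time circle move together.
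\end{abstract}

\tableofcontents

\section{Setup of the Problem}

Fermionic perturbation series converge at weak coupling when the interaction and the covariance are summable and the $N\times N$ determinants of the covariance are bounded by $\gamma^{2N}$, with $\gamma$ independent of the volume. For self--adjoint one--particle Hamiltonians, the best universal constant is $\gamma=1$, by \cite[Corollaries 2.3--2.4]{BP}. Self--adjointness is lost, however, as soon as one takes a complex chemical potential, adds an imaginary field, or conjugates the Hamiltonian by an exponential weight in order to prove decay of correlations.

We determine here the best universal constant for $H+iV(t)$, in terms of the size of $V$, up to the threshold at which covariances cease to exist. The operator $H$ may be unbounded above and below. No normality, translation invariance or regularity in time is required. The bounds of \cite{BP} are the special case $V=0$.

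Covariances are defined in Sections \ref{sec cont}--\ref{sec disc}, and Section \ref{sec bounds} formulates the problem and reviews earlier work. The principal statements are Theorem \ref{thm main} and Corollary \ref{cor universal}. They are given in Section \ref{sec main}, together with a discrete--time version and an application. Section \ref{sec proofs} contains the technical arguments.

\begin{notation}\mbox{}\newline
Hilbert spaces are complex and separable, with scalar products linear in the second argument. $\mathcal{B}(\h)$ is the algebra of bounded operators on $\h$, and $\mathrm{Re}\,A\doteq(A+A^*)/2$, $\mathrm{Im}\,A\doteq(A-A^*)/(2i)$. Scalars are identified with multiples of the identity. The indicator of a statement is $\one[\,\cdot\,]$. The inverse temperature $\beta>0$ is fixed.
\end{notation}

\subsection{Continuous--time Covariance}\label{sec cont}

\step{i} Throughout, $H=H^*$ is a possibly unbounded operator on a Hilbert space $\h$, and $V:[0,\beta)\to\mathcal{B}(\h)$ is a bounded, strongly measurable function with self--adjoint values. We measure its size by
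\begin{equation}\label{Theta}
\Theta(V)\doteq\int_0^{\beta/2}\max\big\{\|V(t)\|,\|V(t+\beta/2)\|\big\}\,\mathrm{d}t
\le\min\Big\{\frac{\beta}{2}\sup_t\|V(t)\|,\int_0^\beta\|V(t)\|\,\mathrm{d}t\Big\}.
\end{equation}
For constant $V$, the condition $\Theta(V)<\pi/2$ says that $\|V\|$ is smaller than the first Matsubara frequency $\pi/\beta$.

\step{ii} The covariance of $H$ is the family of self--adjoint contractions
\[
G_H(s,t)\doteq\frac{\e^{(t-s)H}}{1+\e^{\beta H}}\quad(s\le t),\qquad
G_H(s,t)\doteq-\frac{\e^{(\beta+t-s)H}}{1+\e^{\beta H}}\quad(s>t),
\]
where $s,t\in[0,\beta)$. The associated integral operator on $L^2([0,\beta);\h)$ is $\hat G_H=-(\partial_t+H)^{-1}$, with antiperiodic boundary conditions.

\step{iii} Let $\hat V$ denote multiplication by $V(\cdot)$ on $L^2([0,\beta);\h)$. We say that the \emph{covariance of $H+iV$ exists} if $1-i\hat G_H\hat V$ has a bounded inverse. In this case, for each $t\in[0,\beta)$ and $\varphi\in\h$, the equation
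\begin{equation}\label{Dyson}
G_{H,V}(s,t)\varphi=G_H(s,t)\varphi+i\int_0^\beta G_H(s,\tau)V(\tau)G_{H,V}(\tau,t)\varphi\,\mathrm{d}\tau,\qquad s\in[0,\beta),
\end{equation}
has a unique bounded solution. This defines the covariance $G_{H,V}$, the kernel of $-(\partial_t+H+iV)^{-1}$, at \emph{every} pair of times. By dominated convergence, $G_{H,V}(s,t)+\one[s>t]$ is strongly continuous in $s$. If $V$ is constant, (\ref{Dyson}) gives
\begin{equation}\label{Fourier}
\int_0^\beta\e^{-i\omega(s-t)}G_{H,V}(s,t)\,\mathrm{d}s=-(i\omega+H+iV)^{-1},\qquad\omega\in\tfrac{\pi}{\beta}(2\mathbb{Z}+1).
\end{equation}

\subsection{Discrete--time Covariance}\label{sec disc}

Let $n\in2\mathbb{N}$, $\epsilon\doteq\beta/n$ and $\mathcal{Z}_n\doteq\{\zeta\in\mathbb{C}:\zeta^n=-1\}$. For a closed operator $T$ on $\h$ whose resolvent set contains $\mathcal{Z}_n$, put
\begin{equation}\label{gT}
g_T(k)\doteq-\frac1n\sum_{\zeta\in\mathcal{Z}_n}\zeta^k(\zeta-T)^{-1},\qquad k\in\mathbb{Z}.
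\end{equation}
This is the unique solution of $g(k+1)-Tg(k)=-\one[k=0]$, $0\le k<n$, with $g(\cdot+n)=-g$. The \emph{discrete--time covariance} with transfer operator $T$ is the kernel $g_T(k-k')$, where $k,k'\in\{0,\dots,n-1\}$. The covariance $C_H$ of \cite{BP} corresponds to $T=1-\epsilon H$: in the notation of that paper, $(C_H\hat\varphi)(k\epsilon)=g_T(k)\varphi$.

\subsection{Determinant and Pfaffian Bounds}\label{sec bounds}

The positive matrix $\M$ in the next two definitions accounts for the interpolation weights of tree expansions, see \cite{SW}.

\begin{definition}[Determinant bounds]\label{def det}\mbox{}\newline
Let $\mathbb{T}$ be a set. A number $\gamma\ge0$ is a determinant bound of $G:\mathbb{T}^2\to\mathcal{B}(\h)$ if
\[
\Big|\det\big[\M_{j_k,j_{N+l}}\langle\varphi_k,G(\alpha_k,\alpha_{N+l})\varphi_{N+l}\rangle\big]_{k,l=1}^N\Big|
\le\gamma^{2N}\prod_{q=1}^{2N}\|\varphi_q\|\,\M_{j_q,j_q}^{1/2}
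\]
for all $m,N\in\mathbb{N}$, all real $m\times m$ matrices $\M\ge0$ and all $(\alpha_q,\varphi_q,j_q)\in\mathbb{T}\times\h\times\{1,\dots,m\}$.
\end{definition}

Pfaffians replace determinants when the particle number is not conserved. Let $\A$ be an antiunitary involution on $\h$. A self--adjoint operator $A$ is called \emph{self--dual} if $\A A\A=-A$. Set
\begin{equation}\label{Anorm}
\|\Psi\|_\A\doteq2^{-1/2}\Big(\|\Psi\|^2+\sqrt{\|\Psi\|^4-|\langle\A\Psi,\Psi\rangle|^2}\Big)^{1/2}\le\|\Psi\|,\qquad\Psi\in\h.
\end{equation}
This is the $C^*$--norm of the field labelled by $\Psi$ in the self--dual CAR algebra \cite{Araki}, although only the formula is used here. We write $\mathrm{Pf}[A_{p,q}]_{p<q}$ for the Pfaffian of the skew--symmetric matrix with entries $A_{p,q}$ above the diagonal.

\begin{definition}[Pfaffian bounds]\label{def pf}\mbox{}\newline
Let $H$ and all $V(t)$ be self--dual. A number $\gamma\ge0$ is a Pfaffian bound of $G_{H,V}$ if
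\[
\Big|\mathrm{Pf}\big[\M_{j_p,j_q}\langle\A\Psi_p,G_{H,V}(\alpha_p,\alpha_q)\Psi_q\rangle\big]_{p<q}\Big|
\le\gamma^{2N}\prod_{q=1}^{2N}\|\Psi_q\|_\A\,\M_{j_q,j_q}^{1/2}
\]
for all $m,N,\M,j_q$ as above, $\Psi_1,\dots,\Psi_{2N}\in\h$ and $0\le\alpha_1\le\dots\le\alpha_{2N}<\beta$.
\end{definition}

For $V=0$, de Siqueira Pedra and Salmhofer \cite{dSPS} obtained the determinant bound $2$ from a chronological version of Gram's inequality. See \cite[Appendix A]{dRS} for this argument with general $H$. The sharp value $1$ was derived in \cite{BP} from modular theory and non--commutative H\"older inequalities. Aza, Bru and de Siqueira Pedra \cite{ABP} gave a proof by the three--line theorem, which also covers complex times and Pfaffians. Pfaffian bounds for discrete--time covariances are proved in \cite{ABPM}.

For $V\neq0$, the closest work known to us is that of Kashima. He obtained finite determinant bounds for complex dispersion relations \cite{K1} and for imaginary magnetic fields \cite{K2,K3}, by diagonalizing the Hamiltonian and applying \cite{dSPS}. Aretz and Salmhofer \cite{AS} use the method of \cite{dSPS} for dissipative systems on the Keldysh contour, with explicit bounds in commuting cases. To our knowledge, no sharp universal constant was known for $V\neq0$.

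The argument of \cite{BP} does not carry over, because there is no underlying state. Suppose that $\dim\h<\infty$ and that $V$ is constant. Our determinants are then traces over the Fock space divided by $\det(1+\e^{-\beta(H+iV)})$. H\"older's inequality, applied to the numerator, leaves the factor
\begin{equation}\label{bad}
\frac{\det(1+\e^{-\beta H})}{|\det(1+\e^{-\beta(H+iV)})|}\ .
\end{equation}
Already for $H=0$ and scalar $V$, this equals $(\cos\Theta(V))^{-\dim\h}$. We show that the exponent $\dim\h$ can always be replaced by $N$.

For $\vartheta\in[0,\pi/2)$, the \emph{universal determinant bound} $\mathfrak{x}(\vartheta)$ is the smallest number that is a determinant bound of $G_{H,V}$ for all $\h$, $H$ and $V$ with $\Theta(V)\le\vartheta$. The \emph{universal Pfaffian bound} $\mathfrak{p}(\vartheta)$ is defined in the same way. We write $\mathfrak{x}_{\mathrm{c}}(\vartheta)$ and $\mathfrak{p}_{\mathrm{c}}(\vartheta)$ when only constant $V$ are admitted.

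\section{Main Results}\label{sec main}

The proof of the main theorem takes place in the one--particle space and has three steps:
\begin{itemize}
\item[(a)] The square of a Pfaffian of order $2N$ is written as the determinant of $(1+\tilde B)(1+B)^{-1}$, up to a power of $2$. Here $B$ is the evolution once around the time circle, and $\tilde B$ is the same evolution interrupted by $2N$ reflections.
\item[(b)] This \emph{ratio} is continued analytically in the lengths of the time steps. Opposite steps of the circle keep equal lengths. The three--line theorem then leaves only configurations made of two free evolutions of length $\beta/2$, separated by two unitaries. Each of these turns vectors by an angle of at most $\Theta(V)$, if the reflections are omitted.
\item[(c)] For such configurations, the ratio has the modulus of $\det(\tilde QQ^{-1})$, where $\|\tilde Q\|\le1$, $\mathrm{Re}\,Q\ge\cos\Theta(V)$ and $\tilde Q-Q$ has rank at most $2N$.
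\end{itemize}
The use of the three--line theorem in the time variables is taken from \cite{ABP}. Applying it to the ratio avoids (\ref{bad}), and the pairing of opposite times yields the optimal constant and range. Powers of a secant as in (c) are familiar from determinant inequalities for sectorial matrices, see for instance \cite{LS}.

\subsection{Sharp Determinant and Pfaffian Bounds}

\begin{theorem}[Bounds for non--Hermitian covariances]\label{thm main}\mbox{}\newline
Let $H$ be any self--adjoint operator on $\h$ and assume that $\Theta(V)<\pi/2$. Then the covariance $G_{H,V}$ exists and
\[
\gamma=\big(\cos\Theta(V)\big)^{-1/2}
\]
is a determinant bound of it. If $H$ and all $V(t)$ are self--dual, then $\gamma$ is also a Pfaffian bound.
\end{theorem}

\begin{proof}
Lemma \ref{lemma pf} and Corollary \ref{cor det} give both bounds for finite products of exponentials. The passage to continuous time and to unbounded $H$ is carried out in Section \ref{sec limits}.
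\end{proof}

\begin{corollary}[Universal bounds]\label{cor universal}\mbox{}\newline
For every $\vartheta\in[0,\pi/2)$,
\[
\mathfrak{x}(\vartheta)=\mathfrak{p}(\vartheta)=\mathfrak{p}_{\mathrm{c}}(\vartheta)=(\cos\vartheta)^{-1/2}.
\]
For $H=0$ and $V=\pi/\beta$, one has $\Theta(V)=\pi/2$ and the covariance does not exist.
\end{corollary}

\begin{proof}
The upper bounds are Theorem \ref{thm main}. For the lower bounds, let $\h=\mathbb{C}^2$ with canonical basis $e_1,e_2$, and let $J$ be the real matrix of the rotation by $\pi/2$. We use the explicit formula (\ref{explicit}) below.

First take $H=0$ and $iV=2\vartheta\beta^{-1}J$, with $\A$ the complex conjugation. Then $V$ is constant and self--dual, $\Theta(V)=\vartheta$, and
\[
G_{H,V}(0,0)=(1+\e^{2\vartheta J})^{-1}=\frac{\e^{-\vartheta J}}{2\cos\vartheta}\ .
\]
The real unit vectors $\Psi_1=\e^{-\vartheta J}e_1$ and $\Psi_2=e_1$ have $\|\Psi_q\|_\A=2^{-1/2}$. They give equality in Definition \ref{def pf} for $N=1$ and $\gamma=(\cos\vartheta)^{-1/2}$.

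Next take $H=\mathrm{diag}(-\lambda,\lambda)$ and $iV(t)=\vartheta\delta^{-1}\one[t<\delta]J$ with $0<\delta<\beta/2$. Again $\Theta(V)=\vartheta$, and $G_{H,V}(0,\delta)\to(\e^{-\vartheta J}+\e^{\beta H})^{-1}$ as $\delta\to0$. Hence
\[
\lim_{\lambda\to\infty}\lim_{\delta\to0}\langle e_1,G_{H,V}(0,\delta)e_1\rangle
=\lim_{\lambda\to\infty}\frac{\cos\vartheta+\e^{\beta\lambda}}{2+2\cos\vartheta\cosh(\beta\lambda)}=\frac1{\cos\vartheta}\ .
\]

Finally, $\e^{-i\pi t/\beta}$ is an antiperiodic zero mode of $\partial_t+i\pi/\beta$.
\end{proof}

\begin{remark}[On sharpness]\mbox{}\newline
Direct sums of these examples show that the bounds are sharp for each fixed $N$. The second example uses only basis vectors, as required in the definition of \cite{BP}, and satisfies $\int_0^\beta\|V(t)\|\,\mathrm{d}t=\vartheta$. So $(\cos\vartheta)^{-1/2}$ is also the exact determinant bound under the simpler condition $\int_0^\beta\|V(t)\|\,\mathrm{d}t\le\vartheta$.
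\end{remark}

We do not know the exact value of the fourth constant, $\mathfrak{x}_{\mathrm{c}}(\vartheta)$. It is strictly smaller than the other three near the threshold, where we can identify its leading behavior.

\begin{corollary}[Determinants for constant $V$]\label{cor constant}\mbox{}\newline
For every $\vartheta\in[0,\pi/2)$,
\[
\max\big\{1,(2\cos\vartheta)^{-1/2}\big\}\le\mathfrak{x}_{\mathrm{c}}(\vartheta)
\le\min\Big\{(\cos\vartheta)^{-1/2},\ 2+\Big(\frac{2\pi}{\pi^2-4\vartheta^2}\Big)^{1/2}\Big\}.
\]
In particular, $(2\cos\vartheta)^{1/2}\,\mathfrak{x}_{\mathrm{c}}(\vartheta)\to1$ as $\vartheta\to\pi/2$.
\end{corollary}

\begin{proof}
For $\h=\mathbb{C}$ one has $G_{H,V}(0,0)=(1+\e^{\beta(H+iV)})^{-1}$. The choices $V=0$, $H\to-\infty$ and $H=0$, $V=2\vartheta/\beta$ give the lower bounds. The upper bounds are Theorem \ref{thm main} and Lemma \ref{lemma poles}.
\end{proof}

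\subsection{Bounds for the Discrete--time Covariance}

\begin{theorem}[Determinant bounds in discrete time]\label{thm disc}\mbox{}\newline
Let $H$ be any self--adjoint operator on $\h$, $V=V^*\in\mathcal{B}(\h)$, $\theta\doteq\beta\|V\|$, $n\in2\mathbb{N}$ and $\epsilon=\beta/n$.
\begin{itemize}
\item[(i)] If $\theta<\pi$, the covariance with transfer operator $\e^{-i\epsilon V}(1-\epsilon H)$ is well defined and has determinant bound $(\cos(\theta/2))^{-1/2}$.
\item[(ii)] If $\varrho\doteq\theta/(n\sin(\pi/n))<1$, the covariance with transfer operator $1-\epsilon(H+iV)$ is well defined and has determinant bound
\[
\big(\cos(\theta/2)\big)^{-1/2}+\frac1{1-\varrho}\Big(\frac{5\theta(2+\ln n)}{2n}\Big)^{1/2}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
See Section \ref{sec disc proof}.
\end{proof}

For each $\theta<\pi$, part (ii) applies to all large $n$, and its second term vanishes as $n\to\infty$, uniformly in $H$. For $V=0$, either part gives \cite[Corollary 2.3]{BP} for every $n\in2\mathbb{N}$. To match conventions, transpose the matrix, reflect the times by $k\mapsto n-1-k$, and replace $\varphi_q$ by $\kappa(H)^{1/2}\varphi_q$, where $\kappa$ is the cutoff function used there.

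\subsection{Decay of Determinants for Self--Adjoint Hamiltonians}

Theorem \ref{thm main} also strengthens the bound $1$ for self--adjoint Hamiltonians. Let $(\mathbb{I},d)$ be a countable metric space and $\h=\ell^2(\mathbb{I})$, with canonical basis $\{e_x\}$. Take $H=K+v$, where $K=K^*$ is bounded and $v$ is multiplication by an arbitrary real function. For $\mu\ge0$ and $x_1,\dots,x_{2N}\in\mathbb{I}$, define
\[
\mathbf{S}(\mu)\doteq\sup_{x\in\mathbb{I}}\sum_{y\in\mathbb{I}}|\langle e_x,Ke_y\rangle|\sinh\big(\mu d(x,y)\big),\qquad
\mathfrak{d}\doteq\min_\sigma\sum_{k=1}^Nd(x_k,x_{N+\sigma(k)}),
\]
where $\sigma$ runs over the permutations of $\{1,\dots,N\}$.

\begin{corollary}[Decay in the optimal matching distance]\label{cor decay}\mbox{}\newline
If $\beta\mathbf{S}(\mu)<\pi$, then for all $\alpha_q\in[0,\beta)$ and all $\M$, $j_q$ as in Definition \ref{def det},
\[
\Big|\det\big[\M_{j_k,j_{N+l}}\langle e_{x_k},G_H(\alpha_k,\alpha_{N+l})e_{x_{N+l}}\rangle\big]_{k,l=1}^N\Big|
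\le\frac{\e^{-\mu\mathfrak{d}}}{\cos^N(\beta\mathbf{S}(\mu)/2)}\prod_{q=1}^{2N}\M_{j_q,j_q}^{1/2}.
\]
\end{corollary}

\begin{proof}
We use the Combes--Thomas conjugation \cite{CT}. Let $f:\mathbb{I}\to\mathbb{R}$ be bounded and $1$--Lipschitz. Then $\e^{\mu f}H\e^{-\mu f}=H'+iV$, where $H'=v+\mathrm{Re}(\e^{\mu f}K\e^{-\mu f})$ is self--adjoint and $iV$ has entries $\langle e_x,Ke_y\rangle\sinh(\mu(f(x)-f(y)))$. By Schur's test, $\|V\|\le\mathbf{S}(\mu)$. Equation (\ref{Fourier}) and the continuity noted before it give $G_H(s,t)=\e^{-\mu f}G_{H',V}(s,t)\e^{\mu f}$. Theorem \ref{thm main} thus yields the assertion with $\sum_k(f(x_k)-f(x_{N+k}))$ in place of $\mathfrak{d}$. The supremum of this sum over $f$ equals $\mathfrak{d}$, by Kantorovich--Rubinstein duality and Birkhoff's theorem on doubly stochastic matrices, see \cite{Villani}.
\end{proof}

The choice $\mu=0$ is the bound of \cite{BP}. If $\mathbf{S}(\mu_0)<\infty$ for some $\mu_0>0$, then $\mathbf{S}(\mu)=O(\mu)$ by convexity, so the cosine costs only $\e^{O(N\mu^2)}$ for small $\mu$. Optimizing in $\mu$, we can replace the bound $1$ by
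\[
\exp\big(-c\min\{\mathfrak{d},\mathfrak{d}^2/N\}\big),
\]
with $c>0$ depending only on $\beta$, $\mu_0$ and $\mathbf{S}(\mu_0)$. Other decay estimates for determinants, in terms of Hausdorff or symmetrized distances and under different hypotheses, are found in \cite{SiW,ABP,HY}.

\section{Technical Proofs}\label{sec proofs}

A real matrix $\M\ge0$ can be written as $\M_{j,j'}=\langle\mathfrak{e}_j,\mathfrak{e}_{j'}\rangle$ with $\mathfrak{e}_j\in\mathbb{R}^m$. Replace $\h$ by $\h\otimes\mathbb{C}^m$, each linear operator $A$ by $A\otimes1$, the involution $\A$ by its tensor product with the complex conjugation, and the $q$th vector by its tensor product with $\mathfrak{e}_{j_q}$. Our hypotheses are preserved, and both norms of the $q$th vector are multiplied by $\M_{j_q,j_q}^{1/2}$. Since $\h$ is arbitrary in what follows, we may and do assume that $m=1$ and $\M=1$.

\subsection{Products of Exponentials with Unitary Insertions}\label{sec products}

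In Sections \ref{sec products}--\ref{sec pf}, $H=H^*$ is \emph{bounded}. Fix $\ell\in\mathbb{N}$, numbers $t_1,\dots,t_{2\ell}>0$ with $t_{k+\ell}=t_k$, and self--adjoint $V_1,\dots,V_{2\ell}\in\mathcal{B}(\h)$ such that
\begin{equation}\label{hyp}
\sum_{k=1}^{\ell}\max\{\|V_k\|,\|V_{k+\ell}\|\}\le\vartheta<\frac\pi2\ .
\end{equation}
Define
\begin{equation}\label{chain}
T_k\doteq\e^{-iV_k}\e^{-t_kH},\qquad\Phi_0\doteq1,\qquad\Phi_k\doteq T_k\cdots T_1,\qquad B\doteq\Phi_{2\ell}.
\end{equation}
With $t_*\doteq t_1+\dots+t_\ell$, consider the tube
\[
\mathfrak{T}\doteq\big\{z\in\mathbb{C}^\ell:\ \mathrm{Re}\,z_k\ge0\text{ for all }k,\ z_1+\dots+z_\ell=t_*\big\}.
\]
Its \emph{edge} $\mathfrak{E}$ is the set of $z\in\mathfrak{T}$ with $\mathrm{Re}\,z_j=t_*$ for some $j$. The following maximum principle is standard.

\begin{lemma}[Three lines in a tube]\label{lemma tube}\mbox{}\newline
Let $F$ be a function with values in a Banach space, holomorphic in a neighborhood of $\mathfrak{T}$ and bounded on $\mathfrak{T}$. Then $\sup_{\mathfrak{T}}\|F\|=\sup_{\mathfrak{E}}\|F\|$.
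\end{lemma}

\begin{proof}
For $x$ in the simplex $\mathfrak{T}\cap\mathbb{R}^\ell$, let $M(x)$ be the supremum of $\|F(x+iy)\|$ over $y\in\mathbb{R}^\ell$ with $\sum_ky_k=0$. Hadamard's three--line theorem, applied to $w\mapsto F(x'+w(x''-x')+iy)$, shows that $M\le\max\{M(x'),M(x'')\}$ on the segment from $x'$ to $x''$. Hence $M$ is maximal at a vertex.
\end{proof}

If $R$ has finite rank, $\det(1+R)$ is the product of the eigenvalues of $1+R$ other than $1$, counted with algebraic multiplicity. This determinant is multiplicative and invariant under similarity. Consequently, if $A_1,A_2$ are invertible and $\tilde A_1-A_1$, $\tilde A_2-A_2$ have finite rank, then
\begin{equation}\label{mult}
\det\big(\tilde A_1\tilde A_2(A_1A_2)^{-1}\big)=\det(\tilde A_1A_1^{-1})\det(\tilde A_2A_2^{-1}).
\end{equation}
The next lemma is the central estimate of the paper.

\begin{lemma}[Cost of unitary insertions]\label{lemma key}\mbox{}\newline
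Assume (\ref{hyp}). Then $1+B$ is invertible and $\|(1+B)^{-1}\|\le1/\cos\vartheta$. Moreover, let $U_0,\dots,U_{2\ell}$ be unitaries with $\sum_k\mathrm{rank}(U_k-1)\le r<\infty$, and set $\tilde B\doteq U_{2\ell}T_{2\ell}\cdots U_1T_1U_0$. Then
\[
\big|\det\big((1+\tilde B)(1+B)^{-1}\big)\big|\le(\cos\vartheta)^{-r}.
\]
\end{lemma}

\begin{proof}
For $z\in\mathbb{C}^\ell$, define $B(z)$ and $\tilde B(z)$ by replacing \emph{both} $t_k$ and $t_{k+\ell}$ with $z_k$. These are entire functions, with norms at most $\e^{2t_*\|H\|}$ on $\mathfrak{T}$. We prove the assertions for all $z\in\mathfrak{T}$.

\step{i} \emph{Removal of the imaginary parts.} Let $z=x+iy\in\mathfrak{T}$ and put $z_{k+\ell}\doteq z_k$. The unitaries $Y_k\doteq\e^{-i(y_1+\dots+y_k)H}$ satisfy $Y_0=Y_{2\ell}=1$ and
\[
U_k\e^{-iV_k}\e^{-z_kH}=Y_k\Big((Y_k^*U_kY_k)\,\e^{-iY_k^*V_kY_k}\,\e^{-x_kH}\Big)Y_{k-1}^*.
\]
The outer factors cancel in the product over $k$. Thus $B(z)$ and $\tilde B(z)$ are the operators $B(x)$ and $\tilde B(x)$ built from $Y_k^*V_kY_k$ and $Y_k^*U_kY_k$. These conjugated operators satisfy the same hypotheses.

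\step{ii} \emph{The edge.} Let $z\in\mathfrak{E}$. By (i), we may assume that $z_j=t_*$ for one $j\in\{1,\dots,\ell\}$ and that the other coordinates vanish. With $X\doteq\e^{-t_*H}$ and $w_k\doteq\e^{-iV_k}$, we have $B(z)=W_3XW_2XW_1$, where
\[
W_1\doteq w_{j-1}\cdots w_1,\qquad W_2\doteq w_{j+\ell-1}\cdots w_j,\qquad W_3\doteq w_{2\ell}\cdots w_{j+\ell}.
\]
Likewise $\tilde B(z)=\tilde W_3X\tilde W_2X\tilde W_1$. Here each $w_k$ is replaced by $U_kw_k$, and $\tilde W_1$ has the additional right factor $U_0$.

Each of the products $W_2$ and $W_1W_3$ contains \emph{exactly one} factor from every pair $\{w_k,w_{k+\ell}\}$. On the unit sphere of $\h$, the geodesic distance is $\arccos\mathrm{Re}\langle\varphi,\psi\rangle$. The unitary $w_k$ moves any point $\varphi$ of the sphere by at most $\|V_k\|$, along the curve $s\mapsto\e^{-isV_k}\varphi$. The triangle inequality and (\ref{hyp}) therefore give
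\begin{equation}\label{angles}
\mathrm{Re}\,W_2\ge\cos\vartheta,\qquad\mathrm{Re}\,(W_1W_3)\ge\cos\vartheta.
\end{equation}
Put $S\doteq(1+X^2)^{1/2}$ and
\[
Q\doteq S^{-1}\big((W_1W_3)^*+XW_2X\big)S^{-1},\qquad
\tilde Q\doteq S^{-1}\big((\tilde W_1\tilde W_3)^*+X\tilde W_2X\big)S^{-1}.
\]
Then
\begin{equation}\label{factor}
1+B(z)=W_3SQSW_1,\qquad1+\tilde B(z)=\tilde W_3S\tilde QS\tilde W_1.
\end{equation}
The map $I:\varphi\mapsto(S^{-1}\varphi,XS^{-1}\varphi)$ is an isometry from $\h$ to $\h\oplus\h$, and $Q=I^*((W_1W_3)^*\oplus W_2)I$. The same formula holds with tildes. Hence $\|\tilde Q\|\le1$ and, by (\ref{angles}), $\mathrm{Re}\,Q\ge\cos\vartheta$. So $Q$ is invertible with $\|Q^{-1}\|\le1/\cos\vartheta$. As $\|S^{-1}\|\le1$, (\ref{factor}) shows that
\begin{equation}\label{inverse}
1+B(z)\text{ is invertible and }\|(1+B(z))^{-1}\|\le1/\cos\vartheta.
\end{equation}

The three operators $\tilde W_aW_a^{-1}$ are unitary finite--rank perturbations of $1$, so their determinants have modulus one. By (\ref{mult}) and (\ref{factor}),
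\[
\big|\det\big((1+\tilde B(z))(1+B(z))^{-1}\big)\big|=|\det(\tilde QQ^{-1})|.
\]
Each $U_k$ occurs once in $\tilde Q$, whence $\mathrm{rank}(\tilde Q-Q)\le r$. Thus $\tilde QQ^{-1}$ has at most $r$ eigenvalues other than $1$. Each has modulus at most $\|\tilde QQ^{-1}\|\le1/\cos\vartheta$. Both assertions are now proved on $\mathfrak{E}$.

\step{iii} \emph{Invertibility in the tube.} For $u\in[0,1]$, define $B_u(z)$ with $uV_k$ in place of $V_k$. On $\mathfrak{T}$,
\[
\|B_u(z)-B_{u'}(z)\|\le\pi\e^{2t_*\|H\|}|u-u'|.
\]
Since $B_0(z)=\e^{-2t_*H}\ge0$, property (\ref{inverse}) holds on $\mathfrak{T}$ for $u=0$. Suppose that it holds on $\mathfrak{T}$ for some $u$, and let $u'\in[0,1]$ satisfy $\pi\e^{2t_*\|H\|}|u-u'|\le\frac12\cos\vartheta$. By the Neumann series, $(1+B_{u'}(z))^{-1}$ exists on $\mathfrak{T}$ and has norm at most $2/\cos\vartheta$ there. It is holomorphic on the open set where it exists. Lemma \ref{lemma tube} and (ii), applied to the operators $u'V_k$, improve the bound to $1/\cos\vartheta$. The step size is independent of $u$, so we reach $u=1$ after finitely many steps.

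\step{iv} \emph{The determinant in the tube.} By telescoping, $\tilde B(z)-B(z)=\sum_kA_k(z)(U_k-1)A_k'(z)$, with entire functions $A_k,A_k'$ that are bounded on $\mathfrak{T}$. By (iii), $(\tilde B(z)-B(z))(1+B(z))^{-1}$ is therefore holomorphic near $\mathfrak{T}$ and bounded on $\mathfrak{T}$, in trace norm. Hence $\det((1+\tilde B(z))(1+B(z))^{-1})$ is holomorphic near $\mathfrak{T}$ and bounded on $\mathfrak{T}$. Lemma \ref{lemma tube} and (ii) conclude the proof.
\end{proof}

\subsection{Representation of Pfaffians by Reflections}\label{sec pf}

We keep (\ref{hyp})--(\ref{chain}) and set $P\doteq B(1+B)^{-1}$. Let $\chi_{p,q}$ be $1$, $1/2$ or $0$ according as $p>q$, $p=q$ or $p<q$.

\begin{lemma}[Pfaffians for products of exponentials]\label{lemma pf}\mbox{}\newline
Let $H$ and all $V_k$ be self--dual. For integers $0\le k_1\le\dots\le k_{2N}\le2\ell$ and $\Psi_1,\dots,\Psi_{2N}\in\h$, the matrix
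\[
A_{p,q}\doteq\big\langle\A\Psi_p,\Phi_{k_p}(P-\chi_{p,q})\Phi_{k_q}^{-1}\Psi_q\big\rangle,\qquad p,q\in\{1,\dots,2N\},
\]
is skew--symmetric, and $|\mathrm{Pf}A|\le(\cos\vartheta)^{-N}\prod_q\|\Psi_q\|_\A$.
\end{lemma}

\begin{proof}
The transposition $Y^{\mathrm{t}}\doteq\A Y^*\A$ on $\mathcal{B}(\h)$ is linear, reverses products, and satisfies $\langle\A\Psi,Y\Psi'\rangle=\langle\A\Psi',Y^{\mathrm{t}}\Psi\rangle$. Self--duality means that $H^{\mathrm{t}}=-H$ and $V_k^{\mathrm{t}}=-V_k$. Hence $\Phi_k^{\mathrm{t}}=\Phi_k^{-1}$ and $P^{\mathrm{t}}=1-P$. Since $\chi_{p,q}+\chi_{q,p}=1$, it follows that $A_{p,q}=-A_{q,p}$.

Assume first that $\A\Psi_q=\Psi_q$ and $\|\Psi_q\|=1$ for all $q$. Consider the reflections $R_q\doteq1-2\langle\Psi_q,\cdot\rangle\Psi_q$. Let $U_k$ be the product of those $R_q$ for which $k_q=k$, with larger indices on the left. Then Lemma \ref{lemma key} applies with $r=2N$. Setting $a_q\doteq\Phi_{k_q}^{-1}\Psi_q$ and $b_q\doteq\Phi_{k_q}^*\Psi_q$, we have
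\[
\tilde B=B\hat R_{2N}\cdots\hat R_1,\qquad\hat R_q\doteq\Phi_{k_q}^{-1}R_q\Phi_{k_q}=1-2\langle b_q,\cdot\rangle a_q.
\]
We expand this product in the way that is customary for Householder reflections. Let $\mathbf{a},\mathbf{b}:\mathbb{C}^{2N}\to\h$ have columns $a_q$ and $b_q$, and let $L_{p,q}\doteq\one[p>q]\langle b_p,a_q\rangle$. For $\varphi\in\h$, put $c_q\doteq\langle b_q,\hat R_{q-1}\cdots\hat R_1\varphi\rangle$. Then $\hat R_q\cdots\hat R_1\varphi=\varphi-2\sum_{p\le q}c_pa_p$, and so $(1+2L)c=\mathbf{b}^*\varphi$. This shows that
\[
\hat R_{2N}\cdots\hat R_1=1-2\mathbf{a}(1+2L)^{-1}\mathbf{b}^*.
\]
Now use $\det(1+YZ)=\det(1+ZY)$, $\det(1+2L)=1$ and $\langle b_q,a_q\rangle=1$:
\begin{align*}
\det\big((1+B)^{-1}(1+\tilde B)\big)&=\det\big(1-2P\mathbf{a}(1+2L)^{-1}\mathbf{b}^*\big)\\
&=\det\big(1+2L-2\mathbf{b}^*P\mathbf{a}\big)=\det(-2A)=4^N(\mathrm{Pf}A)^2.
\end{align*}
By Lemma \ref{lemma key}, $|\mathrm{Pf}A|\le2^{-N}(\cos\vartheta)^{-N}$.

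For general vectors, note that $\mathrm{Pf}A$ is linear in each $\Psi_q$. After multiplying $\Psi_q$ by a phase, we may assume that $\langle\A\Psi_q,\Psi_q\rangle\ge0$. Write $\Psi_q=\xi_q+i\eta_q$ with $\A$--invariant vectors $\xi_q,\eta_q$. Then $\|\Psi_q\|^2=\|\xi_q\|^2+\|\eta_q\|^2$ and $\langle\A\Psi_q,\Psi_q\rangle=\|\xi_q\|^2-\|\eta_q\|^2$. By (\ref{Anorm}), $\|\xi_q\|+\|\eta_q\|=\sqrt2\,\|\Psi_q\|_\A$. Expanding the Pfaffian by multilinearity gives the assertion.
\end{proof}

\begin{corollary}[Determinants for products of exponentials]\label{cor det}\mbox{}\newline
Assume (\ref{hyp}), but not self--duality. Let $\chi(k,k')$ be either of the functions $\one[k>k']$ and $\one[k\ge k']$. For all $k_1,\dots,k_{2N}\in\{0,\dots,2\ell\}$ and $\varphi_1,\dots,\varphi_{2N}\in\h$,
\[
\Big|\det\Big[\big\langle\varphi_p,\Phi_{k_p}\big(P-\chi(k_p,k_{N+q})\big)\Phi_{k_{N+q}}^{-1}\varphi_{N+q}\big\rangle\Big]_{p,q=1}^N\Big|
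\le(\cos\vartheta)^{-N}\prod_{q=1}^{2N}\|\varphi_q\|.
\]
\end{corollary}

\begin{proof}
Pick an antiunitary involution $\mathfrak{c}$ on $\h$ and define $\A(\varphi,\psi)\doteq(\mathfrak{c}\psi,\mathfrak{c}\varphi)$ on $\h\oplus\h$. The operators $H\oplus(-\mathfrak{c}H\mathfrak{c})$ and $V_k\oplus(-\mathfrak{c}V_k\mathfrak{c})$ are self--dual and satisfy (\ref{hyp}). For $q\le N$, put $\Psi_q\doteq\A(\varphi_q,0)$ and $\Psi_{N+q}\doteq(\varphi_{N+q},0)$. Then $\|\Psi_q\|_\A=\|\varphi_q\|$ for all $q\le2N$.

Sort the $2N$ indices by increasing $k_q$. In case of a tie, place the indices $q\le N$ first if $\chi=\one[k>k']$, and last otherwise. Apply Lemma \ref{lemma pf} in this order. All operators involved are block diagonal. Hence, back in the original order, the skew--symmetric matrix $A$ has two vanishing diagonal $N\times N$ blocks, and its upper right block is the matrix $D$ of the assertion. Thus $|\mathrm{Pf}A|=|\det D|$.
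\end{proof}

\subsection{Continuous Time and Unbounded Hamiltonians}\label{sec limits}

We now complete the proof of Theorem \ref{thm main}. Let $\vartheta\doteq\Theta(V)<\pi/2$.

\step{i} Assume that $H$ is bounded. Let $\Phi$ solve $\Phi'(s)=-(H+iV(s))\Phi(s)$, $\Phi(0)=1$, in the strong integral sense. Given times $\alpha_1,\dots,\alpha_{2N}$, choose a partition $0=s_0<\dots<s_{2\ell}=\beta$ that contains them and satisfies $s_{k+\ell}=s_k+\beta/2$. Put
\[
t_k\doteq s_k-s_{k-1},\qquad V_k\doteq\int_{s_{k-1}}^{s_k}V(t)\,\mathrm{d}t.
\]
Then (\ref{hyp}) follows from (\ref{Theta}). Both $T_k$ and $\Phi(s_k)\Phi(s_{k-1})^{-1}$ equal $1-t_kH-iV_k+O(t_k^2)$ in norm, uniformly in the partition, and both have norm at most $\e^{t_k\|H\|}$. By telescoping, $\max_k\|\Phi_k-\Phi(s_k)\|\to0$ as the mesh tends to zero. Since $\|(1+B)^{-1}\|\le1/\cos\vartheta$ for every partition, $1+\Phi(\beta)$ is invertible.

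Variation of constants now shows that $\partial_t+H+iV$, with antiperiodic boundary conditions, is invertible. The negative of its inverse has the kernel
\begin{equation}\label{explicit}
G(s,t)=\Phi(s)\Big(\Phi(\beta)(1+\Phi(\beta))^{-1}-\one[s>t]\Big)\Phi(t)^{-1}.
\end{equation}
By the resolvent identities, the associated integral operator $\hat G$ satisfies
\begin{equation}\label{resolvent}
(1-i\hat G_H\hat V)^{-1}=1+i\hat G\hat V,
\end{equation}
so the covariance exists. The jumps of $G$ and $G_H$ at $s=t$ are equal. Hence $u\doteq(G-G_H)(\cdot,t)\varphi$ is absolutely continuous and antiperiodic, and $(\partial_s+H)u=-iVG(\cdot,t)\varphi$ almost everywhere. Therefore $G$ solves (\ref{Dyson}) at every point, that is, $G=G_{H,V}$. The bounds of Theorem \ref{thm main} are the limits of those in Lemma \ref{lemma pf} and in Corollary \ref{cor det} with $\chi=\one[k>k']$.

\step{ii} For general $H$, let $H_M\doteq H\one[|H|\le M]$. This operator is self--dual whenever $H$ is. The self--adjoint contractions $G_{H_M}(s,t)$ converge strongly to $G_H(s,t)$ as $M\to\infty$. By dominated convergence, $\Lambda_M\doteq1-i\hat G_{H_M}\hat V$ and $\Lambda_M^*$ converge strongly to $\Lambda\doteq1-i\hat G_H\hat V$ and $\Lambda^*$.

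The case $N=1$ of (i) gives $\|G_{H_M,V}(s,t)\|\le1/\cos\vartheta$. By (\ref{resolvent}), $\sup_M\|\Lambda_M^{-1}\|<\infty$. So $\Lambda$ and $\Lambda^*$ are both bounded below, $\Lambda$ is invertible, and the covariance exists. Moreover,
\[
\Lambda_M^{-1}-\Lambda^{-1}=\Lambda_M^{-1}(\Lambda-\Lambda_M)\Lambda^{-1}\to0\quad\text{strongly}.
\]
It follows that $G_{H_M,V}(\cdot,t)\varphi\to G_{H,V}(\cdot,t)\varphi$ in $L^2$ and then, by (\ref{Dyson}), at every point. The determinant and Pfaffian bounds pass to this limit. \hfill$\blacksquare$

\subsection{Corrections of Gram Type}\label{sec gram}

We need two well--known facts, compare with \cite{dSPS}.

\begin{lemma}[Sums and Gram kernels]\label{lemma gram}\mbox{}\newline
(i) If $G_1,G_2$ have determinant bounds $\gamma_1,\gamma_2$, then $G_1+G_2$ has determinant bound $\gamma_1+\gamma_2$.\newline
(ii) Let $G(s,t)=\sum_jf_j(s)\overline{f_j(t)}A_jD_jA_j$, with scalar functions $|f_j|=1$ and operators $\|D_j\|\le1$, $A_j\ge0$, $\sum_j\|A_j\|^2<\infty$. Then $G$ has determinant bound $\|\sum_jA_j^2\|^{1/2}$. In particular, a norm--summable kernel $\sum_jf_j(s)\overline{f_j(t)}E_j$ has determinant bound $(\sum_j\|E_j\|)^{1/2}$.
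\end{lemma}

\begin{proof}
For (i), expand the determinant of the sum into products of complementary minors and use $\sum_p\binom Np^2\gamma_1^{2p}\gamma_2^{2(N-p)}\le(\gamma_1+\gamma_2)^{2N}$. For (ii), observe that $\langle\varphi,G(s,t)\psi\rangle$ is the scalar product of $(\overline{f_j(s)}A_j\varphi)_j$ and $(\overline{f_j(t)}D_jA_j\psi)_j$ in $\bigoplus_j\h$, and apply Gram's inequality.
\end{proof}

\begin{lemma}[The two lowest Matsubara frequencies]\label{lemma poles}\mbox{}\newline
If $V$ is constant and $\Theta(V)\le\vartheta<\pi/2$, then $2+(2\pi/(\pi^2-4\vartheta^2))^{1/2}$ is a determinant bound of $G_{H,V}$.
\end{lemma}

\begin{proof}
By scaling, let $\beta=1$, so that $\|V\|\le2\vartheta<\pi$. For $\omega\in\pi(2\mathbb{Z}+1)$, put $R_\omega\doteq(i\omega+H+iV)^{-1}$ and $R_\omega^0\doteq(i\omega+H)^{-1}$. If $|\omega|\ge3\pi$, then $\|R_\omega-R_\omega^0\|\le\pi/(|\omega|(|\omega|-\pi))$. By (\ref{Fourier}) and the continuity of $G_{H,V}-G_H$ in $s$, we have $G_{H,V}=G_H+G_1+G_2$ everywhere, with
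\begin{align*}
G_1(s,t)&\doteq\sum_{|\omega|=\pi}\e^{i\omega(s-t)}R^0_\omega-\sum_{|\omega|\ge3\pi}\e^{i\omega(s-t)}(R_\omega-R_\omega^0),\\
G_2(s,t)&\doteq-\sum_{|\omega|=\pi}\e^{i\omega(s-t)}R_\omega.
\end{align*}
The norms of the coefficients of $G_1$ add up to at most $\frac2\pi(2-\ln2)<1$. So $G_H$ and $G_1$ both have determinant bound $1$.

Let $A_\pm\doteq(\pi\pm V)^{-1/2}$. For $\psi=R_{\pm\pi}A_\pm^{-1}\varphi$,
\[
\|A_\pm^{-1}\psi\|^2=\pm\mathrm{Im}\langle\psi,(\pm i\pi+H+iV)\psi\rangle\le\|A_\pm^{-1}\psi\|\,\|\varphi\|.
\]
Hence $R_{\pm\pi}=A_\pm D_\pm A_\pm$ with $\|D_\pm\|\le1$. As $A_+^2+A_-^2=2\pi(\pi^2-V^2)^{-1}$, Lemma \ref{lemma gram} yields the assertion.
\end{proof}

\subsection{Transfer Operators in Discrete Time}\label{sec disc proof}

It remains to prove Theorem \ref{thm disc}. Write $T_0\doteq1-\epsilon H$ and $\eta\doteq\epsilon\|V\|=\theta/n$. As in \cite{BP}, we split off the sign $\mathrm{E}\doteq\mathrm{sgn}(T_0)$, with $\mathrm{sgn}(0)\doteq1$.

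\step{i} Let $T\doteq\e^{-i\epsilon V}T_0$, and assume first that $T_0$ and $T_0^{-1}$ are bounded. We use Section \ref{sec products} with $2\ell=n$, $t_k=\epsilon$, $V_k=\epsilon\,\mathrm{E}^kV\mathrm{E}^k$, and with $-\epsilon^{-1}\ln|T_0|$ in place of $H$. Then (\ref{hyp}) holds with $\vartheta=\theta/2$, and $T_k=\mathrm{E}^kT\mathrm{E}^{k-1}$ for $1\le k\le n$. Thus $\Phi_k=\mathrm{E}^kT^k$ and, $n$ being even, $B=T^n$. Solving the difference equation of Section \ref{sec disc} gives
\[
g_T(k-k')=T^{k-k'-1}\big(P-\one[k>k']\big)=\mathrm{E}^k\Phi_k\big(P-\one[k\ge k'+1]\big)\Phi_{k'+1}^{-1}\mathrm{E}^{k'+1}
\]
for $k,k'\in\{0,\dots,n-1\}$. The powers of $\mathrm{E}$ are absorbed into the vectors, and Corollary \ref{cor det} gives the bound.

For general $T_0$, write $\zeta-T=\e^{-i\epsilon V}(\zeta\e^{i\epsilon V}-T_0)$ and note that
\[
\mathrm{sgn}(\mathrm{Im}\,\zeta)\,\mathrm{Im}(\zeta\e^{i\epsilon V})\ge\sin\big((\pi-\theta)/n\big)>0,\qquad\zeta\in\mathcal{Z}_n.
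\]
Hence $(\zeta-T)^{-1}$ exists, with a norm bound that does not depend on the self--adjoint operator $T_0$. The bounded invertible operators $\mathrm{E}\min\{M,\max\{|T_0|,M^{-1}\}\}$ converge to $T_0$ pointwise on its domain, as $M\to\infty$. By the resolvent identity and (\ref{gT}), the corresponding covariances converge strongly to $g_T$. This proves Theorem \ref{thm disc}~(i).

\step{ii} Now let $T\doteq T_0-i\epsilon V$ and assume $\varrho<1$, which implies $\theta<\pi$. We compare $T$ with $WT_0$, where
\[
W\doteq\e^{-i\epsilon V'},\qquad V'\doteq\tfrac12(\mathrm{E}V+V\mathrm{E}),\qquad\|V'\|\le\|V\|.
\]
Fix $\zeta\in\mathcal{Z}_n$ and put $\sigma\doteq|\mathrm{Im}\,\zeta|\ge\sin(\pi/n)$, so that $\eta\le\varrho\sigma$. For real $\lambda$, we have $|\zeta-\lambda|\ge\sigma$ and $|\zeta-\mathrm{sgn}\,\lambda|\le|\zeta-\lambda|+\big||\lambda|-1\big|\le2|\zeta-\lambda|$. Therefore
\[
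\|(\zeta-T_0)^{-1}\|\le1/\sigma,\qquad\|(\zeta\mathrm{E}-1)(\zeta-T_0)^{-1}\|\le2.
\]
Both $\zeta-T$ and $\zeta W^*-T_0$ differ from $\zeta-T_0$ by an operator of norm at most $\eta$. By the Neumann series, their respective inverses $R_\zeta$ and $R_\zeta'$ exist, with
\[
\|R_\zeta\|,\ \|R'_\zeta\|\le\frac1{\sigma(1-\varrho)}\ ,\qquad
\|R_\zeta(\zeta\mathrm{E}-1)\|,\ \|(\zeta\mathrm{E}-1)R'_\zeta\|\le\frac2{1-\varrho}\ .
\]
The resolvent identity reads
\[
R_\zeta-R'_\zeta=R_\zeta\Big(\frac{i\epsilon}2\big((\zeta\mathrm{E}-1)V+V(\zeta\mathrm{E}-1)\big)+\zeta(W^*-1-i\epsilon V')\Big)R'_\zeta.
\]
Since $\|W^*-1-i\epsilon V'\|\le\eta^2/2$, we obtain
\[
\|R_\zeta-R'_\zeta\|\le\frac1{(1-\varrho)^2}\Big(\frac{2\eta}\sigma+\frac{\eta^2}{2\sigma^2}\Big)\le\frac{5\eta}{2(1-\varrho)^2|\mathrm{Im}\,\zeta|}\ .
\]
Furthermore, $\sin x\ge2x/\pi$ on $[0,\pi/2]$ gives
\[
\frac1n\sum_{\zeta\in\mathcal{Z}_n}\frac1{|\mathrm{Im}\,\zeta|}\le2\sum_{1\le j\le n/2,\ j\text{ odd}}\frac1j\le2+\ln n.
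\]
Finally, $R'_\zeta=(\zeta-WT_0)^{-1}W$, so that
\[
g_T(k-k')=g_{WT_0}(k-k')W-\frac1n\sum_{\zeta\in\mathcal{Z}_n}\zeta^{k-k'}(R_\zeta-R'_\zeta).
\]
By (i), the first kernel on the right has determinant bound $(\cos(\theta/2))^{-1/2}$. By Lemma \ref{lemma gram}~(ii), the second has determinant bound $(1-\varrho)^{-1}(5\eta(2+\ln n)/2)^{1/2}$. Lemma \ref{lemma gram}~(i) completes the proof. \hfill$\blacksquare$

\end{document}
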